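\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\tr}{\mathop{\rm tr}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cO}{{\cal O}}

\begin{document}

\title{Lattice QCD with light twisted quarks:\\ isospin symmetry beyond O($a^2$)}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
I construct a nearest-neighbour action for two twisted mass quarks in which the isospin splittings of the spectrum are O($a^4$) instead of O($a^2$). Its couplings can also be chosen so that no first order transition limits the pseudoscalar mass from below. The positive determinant, the infrared cutoff and the absence of renormalization for $f_{\rm PS}$ are kept exactly. With a wider stencil, isospin violation can be postponed to any given power of $a$, to all orders of perturbation theory. The results are analytical and hold at small lattice spacing within Symanzik's effective theory.
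\end{abstract}

\section{Lattice QCD at light quark masses}

The first large volume simulations with two Wilson twisted mass (Wtm) quarks reached $m_{\rm PS}\simeq270$ MeV at $a\lesssim0.1$ fm, with automatic O($a$) improvement \cite{Shindler}. The action used there violates isospin at O($a^2$). This defect enters each of the main systematic errors.
\begin{itemize}
\item Cutoff effects: the neutral and charged pions are split by an unusually large O($a^2$) term \cite{Dimopoulos}.
\item Chiral limit: a first order transition extends up to a twisted mass $\bar\mu={\rm O}(a^2)$ and puts a floor under $m_{\rm PS}$ \cite{Farchioni,SS,SW}.
\item Finite volume: the lighter neutral pion distorts the chiral logarithms and the volume dependence of $m_{\rm PS}$ and $f_{\rm PS}$ \cite{Baer,CWW}.
\end{itemize}
Today's simulations run at the physical pion mass with $N_f=2+1+1$ and a clover term \cite{ETM18,ETM26}. The clover term reduced the pion splitting by about a factor of six \cite{ETM18}. Like a change of gauge action, it affects the coefficient of the isospin violation and leaves its order unchanged. Overlap and domain wall quarks \cite{GW} avoid the problem, but they need an operator of unbounded range or a fifth dimension.

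Here I change the order. The terms to be cancelled are four-quark operators \cite{SheikWohl,Dimopoulos,Husung}. Their signs are not at our disposal, whereas Hermitian auxiliary fields, which keep the determinant positive, produce only one sign. The way out is special to two light flavours. The 't~Hooft vertex \cite{tHooft} is then a chirally invariant four-quark operator, and it lies in the \emph{interior} of the set of interactions that Hermitian fields produce. Adding it makes room for counterterms of either sign.

Several ingredients have precedents. Hermitian random blocks and Gaussian mass fluctuations represent the O($a^2$) terms in Wilson random matrix theory \cite{DSV,KSV}, and the field used below is a local, dynamical version of them. Four-fermion couplings have been tuned to restore chiral symmetry in the Gross--Neveu model \cite{AH}. A symmetric attractive interaction is used to secure positivity in nuclear lattice calculations \cite{CLS}. To my knowledge, the cancellation with a positive weight in QCD and Results 1--3 below are new.

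\section{Twisted mass QCD with an auxiliary field}

Let $S_G$ be any of the usual gauge actions, $D_{\rm W}$ the Wilson operator with bare mass $m_0$, and $\hat F_{\nu\rho}$ the clover field strength. I propose
\begin{equation}
S=S_G+\frac12\sum_{x,A}\phi_A(x)^2+a^4\sum_x\bar\chi\Big[D_{\rm W}+\frac{i}{4}ac_{\rm sw}\sigma_{\nu\rho}\hat F_{\nu\rho}+\frac1a\Phi+i\mu\gamma_5\tau^3\Big]\chi ,
\label{action}
\end{equation}
with real site variables $\phi_A$ and
\begin{equation}
\Phi(x)=\sum_k\sqrt{h_k}\sum_{A\in k}\phi_A(x)\,\Gamma_A ,\qquad h_k\ge0 .
\end{equation}
There are six classes $k$. The classes $S,P,T$ consist of $\Gamma_A=1$, $\gamma_5$ and $\sigma_{\nu\rho}=\frac i2[\gamma_\nu,\gamma_\rho]$ with $\nu<\rho$. The classes $S',P',T'$ consist of the same Dirac matrices times the colour Gell-Mann matrices $\lambda^c$. If $\phi_A$ transforms like $\bar\chi\Gamma_A\chi$, the action has all the symmetries of Wtm.

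The matrix $\Phi(x)$ is Hermitian, commutes with $\gamma_5$ and is trivial in flavour. It consists of two Hermitian $6\times6$ blocks, exactly like the clover term. Once it has been added to those blocks, applying the Dirac operator takes no additional operations.

\subsection{Positivity and the decay constant}
\label{sec:exact}

The quark matrix is $\gamma_5(Q+i\mu\tau^3)$, where $Q[U,\phi]$ is Hermitian and trivial in flavour. This form has three consequences, which follow as for Wtm \cite{FGSW} and hold at any lattice spacing.
\begin{itemize}
\item The determinant is $\det(Q^2+\mu^2)$, which is positive for $\mu\neq0$.
\item The quark propagator has norm at most $1/|\mu|$ on every configuration.
\item Only the twisted mass breaks the vector flavour group ${\rm SU}(2)_V$. Its Noether current therefore obeys $\partial^*_\nu\tilde V^b_\nu=-2\mu\,\epsilon^{3bc}P^c$, with $P^c=\frac12\bar\chi\gamma_5\tau^c\chi$.
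\end{itemize}
At maximal twist the last identity gives $f_{\rm PS}=2\mu|\langle0|P^1|\pi\rangle|/m_{\rm PS}^2$, with no renormalization factor.

\subsection{The four-quark couplings}
\label{sec:cone}

Integrating over $\phi$ adds to the Lagrangian exactly
\begin{equation}
-\frac{a^2}{2}\sum_kh_k\cO_k ,\qquad \cO_k=\sum_{A\in k}(\bar\chi\Gamma_A\chi)^2 .
\label{quartic}
\end{equation}
In this form the theory is defined for real $h_k$ of any sign. I now sort these six operators according to ${\rm SU}(2)_L\times{\rm SU}(2)_R$.

Consider the two-particle kernel $K=\sum_kh_k\sum_{A\in k}\Gamma_A\otimes\Gamma_A$, and write ${\sf c}=\sum_c\lambda^c\otimes\lambda^c$. On two spinors of equal chirality, $\sum_{\nu<\rho}\sigma_{\nu\rho}\otimes\sigma_{\nu\rho}=2{\sf s}$, where ${\sf s}$ is the scalar product of the two Pauli spin vectors. On spinors of opposite chirality this sum vanishes, since one factor is self-dual and the other anti-self-dual. With $y=h_S+h_P$ and $y'=h_{S'}+h_{P'}$, the chiral blocks are
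\begin{align}
K_{+-}=K_{-+}&=(h_S-h_P)+(h_{S'}-h_{P'})\,{\sf c},\\
K_{++}=K_{--}&=y+y'{\sf c}+2{\sf s}\,(h_T+h_{T'}{\sf c}).
\end{align}
On symmetric and antisymmetric pairs, ${\sf s}$ equals $1$ and $-3$, and ${\sf c}$ equals $4/3$ and $-8/3$. This gives the eigenvalues in Table~\ref{tab:channels}.

\begin{table}[ht]
\centering
\caption{Channels of two quarks of equal chirality. The last column is the eigenvalue for the couplings (\ref{param}).}
\label{tab:channels}
\medskip
\begin{tabular}{lllcc}
\hline\hline
spin & colour & flavour & eigenvalue of $K_{++}$ & value\\
\hline
sym. & sym. & singlet & $y+\frac43y'+2h_T+\frac83h_{T'}$ & $48t$\\[2pt]
antisym. & antisym. & singlet & $y-\frac83y'-6h_T+16h_{T'}$ & $48t$\\[2pt]
sym. & antisym. & triplet & $y-\frac83y'+2h_T-\frac{16}3h_{T'}$ & $v_3$\\[2pt]
antisym. & sym. & triplet & $y+\frac43y'-6h_T-8h_{T'}$ & $v_4$\\[2pt]
\hline\hline
\end{tabular}
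\end{table}

In the first two channels Fermi statistics makes the quark pair antisymmetric in flavour, and likewise the antiquark pair. Each pair is then a singlet of its own SU(2), so these two operators are chirally invariant. Chiral symmetry can be broken only by the last two eigenvalues and by the two coefficients in $K_{+-}$.

I choose the couplings as
\begin{equation}
\begin{aligned}
h_{S,P}&=14t+\frac{3v_3+2v_4}{24}\pm\frac{v_1}{2}, &\qquad h_T&=2t+\frac{v_3-2v_4}{24},\\
h_{S',P'}&=3t+\frac{v_4-3v_3}{32}\pm\frac{v_2}{2}, & h_{T'}&=3t-\frac{v_3+v_4}{32}.
\end{aligned}
\label{param}
\end{equation}
Substitution gives $K_{+-}=v_1+v_2{\sf c}$ and the last column of the table. Thus
\begin{equation}
\sum_kh_k\cO_k=t\,\cO_*+\sum_{i=1}^4v_iV_i ,
\end{equation}
which defines $\cO_*$ and the $V_i$. The four $V_i$, together with the two invariant operators, span the same space as the $\cO_k$.

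The kernel of $\cO_*$ is $K_{++}=24(1+X)$, where $X$ exchanges both spin and colour. Let $P_\pm=\frac12(1\pm\gamma_5)$, and define the flavour matrices $(M_\pm)_{fg}=\bar\chi_fP_\pm\chi_g$. The exchange term acquires a sign from Fermi statistics, so
\begin{equation}
\cO_*=24\sum_\pm\big[(\tr M_\pm)^2-\tr M_\pm^2\big]=48\,(\det M_++\det M_-).
\end{equation}
This is a 't~Hooft vertex. All six coefficients of $t$ in (\ref{param}) are strictly positive, and inspection shows that
\begin{equation}
t>\tfrac14\max_i|v_i|\quad\Longrightarrow\quad h_k>0\ \text{ for all }k .
\label{cone}
\end{equation}
\emph{Every real combination of the $V_i$ can therefore be simulated with a positive weight, at the price of a chirally invariant term.}

\section{Cutoff effects and phase structure}
\label{sec:eft}

From here on I assume the effective theory description that also underlies automatic O($a$) improvement \cite{FR} and the prediction of $\bar\mu$ \cite{SS,SW}.
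\begin{itemize}
\item[(S)] On-shell quantities are described by Symanzik's Lagrangian \cite{Symanzik}, renormalized at the scale $1/a$ in a mass-independent scheme that respects ${\rm SU}(2)_L\times{\rm SU}(2)_R$. Near zero coupling its coefficients are smooth functions of the bare couplings, with Taylor series given by lattice perturbation theory. At low energy it matches onto the chiral effective theory.
\end{itemize}
Powers of $a$ are understood up to logarithms.

The operators allowed up to dimension six are listed in Secs.~2 and 3 of Ref.~\cite{Husung}. At dimension five the only massless one is the Pauli term $\cO_\sigma=\frac i4\bar\chi\sigma_{\nu\rho}F_{\nu\rho}\chi$. At dimension six the massless ones are the six $\cO_k$ and seven chirally invariant operators. The remaining operators are powers of the masses times $\tr F^2$, $\bar\chi\chi$, $i\bar\chi\gamma_5\tau^3\chi$, $\cO_\sigma$ or $\cO'_\sigma$. Here $\cO'_\sigma$ is $\cO_\sigma$ with $i\gamma_5\tau^3$ inserted, and its coefficient is odd in $\mu$.

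I absorb the mass dependence in the coupling, the masses and the coefficient of $\cO_\sigma$. Maximal twist means that the total untwisted mass is $m={\rm O}(a)$. Using Sec.~\ref{sec:cone}, the effective Lagrangian is then
\begin{equation}
\cL_{\rm eff}=\cL_4+a\,w_0\cO_\sigma+a^2\Big(\cL_{\rm inv}+w'\mu\,\cO'_\sigma-\frac12\sum_{i=1}^4w_iV_i\Big)+a^3\cL_7+{\rm O}(a^4).
\label{leff}
\end{equation}
Here $\cL_4$ is continuum QCD with mass term $m+i\mu\gamma_5\tau^3$. The term $\cL_{\rm inv}$ is invariant under chiral rotations and parity, and includes $\cO_*$. The dimension-seven term $\cL_7$ can be taken at $m=0$.

I need the following rule of Frezzotti and Rossi \cite{FR}: \emph{at $m=0$, the terms of dimension $d$ have physical parity $(-1)^d$.} To derive it, take a term with $n_q$ quark pairs, $n_D$ covariant derivatives and $n_\mu$ powers of $\mu$, so that $d=3n_q+n_D+n_\mu$. The lattice rotation $x\to-x$ shows that $\chi\to\gamma_5\chi$, $\bar\chi\to\bar\chi\gamma_5$ multiplies it by $(-1)^{n_D}$. Hence
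\begin{equation}
R_5:\qquad\chi\to\gamma_5\chi,\quad\bar\chi\to-\bar\chi\gamma_5 ,
\end{equation}
combined with $\mu\to-\mu$, multiplies it by $(-1)^d$. Parity in the $\chi$ basis, combined with $\mu\to-\mu$, is a lattice symmetry. Physical parity is the product of these two operations and an exact $\tau^3$ rotation, and the rule follows.

The vacuum is described by a unit vector $(u_0,u_1,u_2,u_3)$, where $u_0$ corresponds to $\bar\chi\chi$ and $u_3$ to the twisted mass term. The leading potential is \cite{SS,SW}
\begin{equation}
{\cal V}=-\hat m\,u_0-\hat\mu\,u_3+c_2u_0^2,\qquad\hat\mu=2f^2B_0\mu ,
\end{equation}
with the usual low-energy constants $f$ and $B_0$ and a shifted mass $\hat m$. At maximal twist, $u_0=0$, it gives
\begin{equation}
m_{\pi^\pm}^2=2B_0\mu,\qquad m_{\pi^0}^2-m_{\pi^\pm}^2=2c_2/f^2 .
\label{masses}
\end{equation}
For $c_2<0$ the first order line extends to $\bar\mu=|c_2|/(f^2B_0)$. For Wtm, with or without a clover term, $c_2={\rm O}(a^2)$.

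\section{Results}

\subsection{Tuning the action}
\label{sec:tune}

Let $m_0$ be tuned to maximal twist. For small couplings,
\begin{align}
w_0&=c_{\rm sw}-1+{\rm O}(g_0^2,h),\\
w_i&=v_i+r_i(c_{\rm sw})\,g_0^4+{\rm O}(g_0^6,\,g_0^2h,\,h^2),\qquad i=1,\dots,4 .
\label{wi}
\end{align}
The term $v_i$ comes directly from (\ref{quartic}). There is no term of order $g_0^2$, for the following reason. At $h=0$ the classical action is bilinear in the quarks. Four-quark operators of dimension six then arise at tree level only through the gluon equation of motion. They contain the colour current, and are not among the $\cO_k$.

Set $t=\rho g_0^4$, with a constant $\rho>\frac14\max_i|r_i(1)|$. At $g_0=0$ the five equations $w_0=\dots=w_4=0$ are solved by $c_{\rm sw}=1$, $v=0$. At this point their Jacobian with respect to $(c_{\rm sw},v)$ is triangular with unit diagonal. The implicit function theorem gives a solution for all sufficiently small $g_0$, and (\ref{wi}) shows that
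\begin{equation}
c_{\rm sw}=1+{\rm O}(g_0^2),\qquad v_i=-r_i(1)\,g_0^4+{\rm O}(g_0^6).
\end{equation}
By (\ref{cone}), \emph{all $h_k$ are positive on this solution}, whatever the signs of the $r_i$.

The tuning need not be exact. In what follows it suffices that
\begin{equation}
m={\rm O}(a),\qquad w_0={\rm O}(a),\qquad w_1,\dots,w_4={\rm O}(a^2).
\label{tol}
\end{equation}
Any $w$ in this range can be reached in the same way. Positivity is preserved, because $a$ vanishes faster than any power of $g_0$. The first two conditions are the usual accuracies of the PCAC tuning of $m_0$ and of a non-perturbative $c_{\rm sw}$. The constant $\rho$ only has to satisfy an inequality.

\subsection{Isospin splittings}
\label{sec:split}

\noindent{\bf Result 1.} {\it Assume {\rm (S)}. For sufficiently small $a$ there are couplings $h_k>0$, of order $g_0^4$, and a value of $c_{\rm sw}$ for which the isospin splittings of the action (\ref{action}) at maximal twist are ${\rm O}(a^4)$.}

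\medskip
The statement refers to energy levels at zero momentum, at fixed $\mu$ and fixed physical volume. As for automatic O($a$) improvement, a level should not be degenerate with one of opposite parity.

To derive it, impose (\ref{tol}) and pass to the physical basis $\psi=e^{i\omega\gamma_5\tau^3/2}\chi$, $\bar\psi=\bar\chi e^{i\omega\gamma_5\tau^3/2}$. Here $\tan\omega=\mu/m$, so $\cos\omega={\rm O}(a)$. The terms of (\ref{leff}) transform as follows.
\begin{itemize}
\item $\cL_4$ becomes ordinary QCD, and $\cL_{\rm inv}$ keeps its form.
\item $\cO'_\sigma$ becomes the isoscalar Pauli term, plus a parity-odd term of relative order $a$.
\item $\cO_\sigma$ and $\cL_7$ become parity-odd, up to terms of relative order $a$.
\item The term with the $V_i$ is O($a^4$).
\end{itemize}
Therefore
\begin{equation}
\cL_{\rm eff}=\cL_{\rm sym}+\cL_{\rm odd}+{\rm O}(a^4),
\end{equation}
where $\cL_{\rm sym}$ conserves isospin and parity, and $\cL_{\rm odd}={\rm O}(a^2)$ is parity-odd. The levels of $\cL_{\rm sym}$ form exact isospin multiplets of definite parity. The first order shift due to $\cL_{\rm odd}$ vanishes, and the second order shift is O($a^4$). Together with Sec.~\ref{sec:tune}, this establishes Result 1.

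The same argument supplies non-perturbative tuning conditions. If $m$ and $w_0$ satisfy (\ref{tol}), any splitting has the form $\Delta_j=a^2\sum_iZ_{ji}w_i+{\rm O}(a^4)$, where $Z_{ji}$ is a difference of matrix elements of $V_i$. Setting to zero four splittings with an invertible $Z$, for instance in a small volume, enforces $w_i={\rm O}(a^2)$.

\subsection{Pseudoscalar masses and the chiral limit}
\label{sec:chiral}

Define, in continuum QCD in the chiral limit and in the physical basis,
\begin{equation}
\kappa_i=-\tfrac12\big(\langle\pi^0|V_i|\pi^0\rangle-\langle\pi^+|V_i|\pi^+\rangle\big).
\end{equation}
I need one dynamical input.
\begin{itemize}
\item[(M)] At least one $\kappa_i$ is different from zero.
\end{itemize}
This is supported by published data. From Table~\ref{tab:channels}, $\cO_S+\cO_P=2(V_3+V_4)+\cO_*/24$. In the physical basis this operator equals $-2\sum_\pm(\bar\psi P_\pm\tau^3\psi)^2$. By the Wigner--Eckart theorem, $\kappa_3+\kappa_4$ is thus a non-zero multiple of $\langle\pi^+|\sum_\pm(\bar\psi P_\pm\tau^+\psi)^2|\pi^-\rangle$.

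Ref.~\cite{Nicholson} finds $-3.77(32)\times10^{-2}\ {\rm GeV}^4$ for this matrix element ($\overline{\rm MS}$ at 3 GeV, physical pion mass, $N_f=2+1+1$). Its chiral expansion starts with a non-zero constant. For $N_f=2$, the corresponding kaon bag parameter is also of order one \cite{Bertone}.

\medskip
\noindent{\bf Result 2.} {\it Assume {\rm (S)} and {\rm (M)}. The couplings in Result 1 can be chosen so that $\bar\mu=0$. At maximal twist and fixed small $a$, $m_{\rm PS}$ then tends to zero with $\mu$, and $0<m_{\pi^0}^2-m_{\pi^\pm}^2={\rm O}(a^4)$.}

\medskip
Since $c_2$ is now very small, higher powers of $u_0$ in the potential must be controlled. A cubic term of order $a^3$, for example, would bring back a first order line.

Consider first $\mu=0$ and the critical region $|m|\le{\rm const}\cdot a^2$. Every perturbation is an ${\rm SU}(2)_V$ singlet, so it is a sum of terms in chiral representations $(j,j)$. A product of insertions can generate $u_0^l$ only if it contains $(j,j)$ with $2j\ge l$. The non-singlet perturbations are the following.
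\begin{itemize}
\item The mass term and $aw_0\cO_\sigma$ have $j=\frac12$ and size $a^2$.
\item $\cL_7$ has at most four quark fields, so $j\le1$. It is odd under $R_5$, which acts as $(-1)^{2j}$. Hence $j=\frac12$, with size $a^3$.
\item $a^2w_iV_i$ and the dimension-eight terms have $j\le1$ and size $a^4$.
\item All other terms are O($a^5$). In particular, $j\ge\frac32$ needs six quark fields and hence dimension nine.
\end{itemize}
Cubic and higher powers of $u_0$ are therefore O($a^5$). Restoring $\mu$,
\begin{equation}
{\cal V}=-\hat m\,u_0-\hat\mu\,\big[u_3+\varepsilon(u_0,u_3)\big]+c_2u_0^2+W(u_0),
\end{equation}
where
\begin{equation}
c_2=\tfrac12f^2a^2\sum_i\kappa_iw_i+{\rm O}(a^4),\qquad W={\rm O}(a^5).
\end{equation}
The smooth function $\varepsilon$ collects the higher order terms containing $\mu$. It tends to zero with $a$ and $\mu$, together with its derivatives.

By (M), I can choose $w_i={\rm O}(a^2)$ parallel to $\kappa_i$ and large enough that $c_2\ge a^4\Lambda_{\rm QCD}^8$ throughout the critical region. For $\hat\mu>0$ the potential decreases with $u_3$ at fixed $u_0$, so its minimum lies on the arc $u_3=(1-u_0^2)^{1/2}$. The second derivative of $\varepsilon$ along this arc is bounded by $(1-u_0^2)^{-3/2}$ times a small constant. Hence
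\begin{equation}
\frac{d^2{\cal V}}{du_0^2}=2c_2+W''(u_0)+\frac{\hat\mu\,[1+o(1)]}{(1-u_0^2)^{3/2}}>0 .
\end{equation}
The minimum is unique and depends continuously on $\hat m$ and $\hat\mu>0$. Outside the critical region the linear terms dominate, and the minimum is again unique. No first order line enters the region $\mu\ne0$, so $\bar\mu=0$.

The masses follow from (\ref{masses}), up to small relative corrections. At $\mu=0$ one is in an Aoki phase of width O($a^4$), and the charged pions are its Goldstone bosons. This establishes Result 2. If only $\bar\mu=0$ is wanted, the four conditions on the $w_i$ can be replaced by a single inequality: $\sum_i\kappa_iw_i$ should be positive and of order $g_0^4$.

The anomalous chiral logarithms and finite size effects of Refs.~\cite{Baer,CWW} are driven by $m_{\pi^0}^2-m_{\pi^\pm}^2$. They drop from O($a^2$) to O($a^4$), both in $m_{\rm PS}$ and in $f_{\rm PS}$.

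There is no conflict with the sign constraints $W_6<0<W_8$ that follow from $\gamma_5$-Hermiticity \cite{KSV}. Only the combination $c_2\propto W_8+2W_6$ has been made small.

\subsection{Adding strange and charm quarks}

Add the usual heavy doublet $\chi_h$ at maximal twist, with mass term $i\mu_\sigma\gamma_5\tau^1+\mu_\delta\tau^3$ \cite{FRnd}, and do not couple it to $\Phi$. Its determinant is unchanged. Tune as in Sec.~\ref{sec:tune}, now with $w_0={\rm O}(a^2)$.

The parity rule still holds. In its derivation one reverses $\mu_\sigma$ and $\mu_\delta$ along with $\mu$, and undoes the reversal of $\mu_\delta$ by a $\tau^1$ rotation of $\chi_h$. The masses $\mu_\sigma$ and $\mu_\delta$ are triplet spurions of the heavy flavour group, so they multiply light operators at least quadratically.

Up to dimension six, the only new operators that break the light chiral group and cannot be absorbed in $m$ or $\mu$ are therefore
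\begin{equation}
\sum_{A\in k}(\bar\chi\Gamma_A\chi)(\bar\chi_h\Gamma_A\chi_h).
\label{mixed}
\end{equation}
In the physical basis the heavy factor is proportional to $\bar\psi_h\Gamma_A\gamma_5\tau^1\psi_h$, which exchanges $s$ and $c$. It gives no first order shift to a level of definite strangeness and charm, barring accidental degeneracies. All contributions of total order $a^3$ are parity-odd. The splittings are thus still O($a^4$).

The operators (\ref{mixed}) have $j=\frac12$ and size $a^2$, which the counting of Sec.~\ref{sec:chiral} already allows. Results 1 and 2 therefore also hold for $N_f=2+1+1$.

\subsection{Arbitrary order in the lattice spacing}

\noindent{\bf Result 3.} {\it For every $N$ there is an $N_f=2$ action of fixed finite range, with finitely many auxiliary fields per site, that has all the properties of Sec.~\ref{sec:exact}. To all orders of perturbation theory, its Symanzik Lagrangian conserves isospin and parity through order $a^N$.}

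\medskip
I set $a=1$ and rescale the fields so that $1/g_0^2$ multiplies the whole action and $g_0^2$ counts loops. The construction has two steps.

\medskip
\noindent{\it The classical action.} For each lattice path $p$ of at most $N+1$ steps starting at $x$, let $\Psi_p(x)$ be the field $\chi$ at its end point, parallel transported to $x$. Define $\bar\Psi_p(x)$ in the same way. Let $E_A$ be a basis of the Hermitian matrices in Dirac, colour and path space, and set $J_A=\bar\Psi\gamma_5E_A\Psi$, summed over flavour.

Consider the Gaussian Hermitian matrix
\begin{equation}
H=\sum_AH_AE_A=G+\xi_+P_++\xi_-P_- ,
\end{equation}
where $\langle G_{ij}G_{kl}\rangle=\delta_{il}\delta_{jk}$ and the $\xi_\pm$ are independent unit Gaussians. Its covariance $C_{AB}=\langle H_AH_B\rangle$ is positive definite and respects the lattice symmetries. With $(M_\pm)_{fg}=\bar\Psi_fP_\pm\Psi_g$,
\begin{align}
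J\cdot CJ&=(\tr M_+)^2+(\tr M_-)^2-\tr(M_+-M_-)^2\nonumber\\
&=2\det M_++2\det M_-+2\tr M_+M_- .
\end{align}
Each of the last three terms is chirally invariant.

Introduce real fields $b_A(x)$ transforming like $J_A(x)$. Let $\tilde\nabla_\nu$ be the symmetric covariant difference, choose an integer $s$ with $2s-1>N$, and take
\begin{equation}
g_0^2S_0=g_0^2S_G+\sum_x\Big\{\bar\chi\big[\gamma_\nu\tilde\nabla_\nu+(-\nabla^*_\nu\nabla_\nu)^s+i\mu\gamma_5\tau^3\big]\chi+\frac12\,b\cdot Cb-b\cdot CJ\Big\}.
\end{equation}
The quark matrix has the form required in Sec.~\ref{sec:exact}. The term $(-\nabla^*\nabla)^s$ removes the doublers and first contributes at order $a^{2s-1}$. The equation of motion of $b$ is $b=J$, and eliminating $b$ leaves $-\frac12J\cdot CJ$. Through order $a^N$, the classical Lagrangian is thus chirally invariant apart from the mass term. In the physical basis it conserves isospin and parity.

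\medskip
\noindent{\it The counterterms.} Suppose that the same holds through $l-1$ loops. The $l$-loop contribution to the Symanzik Lagrangian is a sum of local operators with the lattice symmetries. Its purely gluonic terms depend on $\mu$ only through $\mu^2$ and conserve isospin and parity. So do the quark terms of dimension four. Let $\delta\cL$ be the sum of all other terms of dimension at most $N+4$, including $\bar\chi\chi$. I cancel it as follows.
\begin{enumerate}
\item Treat $\mu\tau^3$ as a triplet spurion of ${\rm SU}(2)_V$. By the fundamental theorem on invariants of the unitary group, flavour enters $\delta\cL$ only through singlet contractions of a quark with an antiquark, with or without a factor $\mu\tau^3$, and through $\mu^2$.

\item Remove each factor $\mu\tau^3$ with the classical equation of motion, $\mu\tau^3\chi=i\gamma_5\gamma_\nu D_\nu\chi+\dots$, where the dots have higher dimension. Proceeding in order of increasing dimension, this takes finitely many steps.

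\item Replace covariant derivatives by symmetric differences, and field strengths by their commutators. Subtract the discretization errors successively up to dimension $N+4$. No operator contains more than $N+1$ derivatives, so the result is
\begin{equation}
\sum_{q\ge1}f_{A_1\dots A_q}[U,\mu^2]\,J_{A_1}\cdots J_{A_q},
\label{poly}
\end{equation}
with finitely many local, gauge covariant coefficients $f$.

\item Average over the discrete symmetries of the action, which does not change $\delta\cL$ on shell. These include the antilinear conjugation that exchanges $\chi$ and $\bar\chi\gamma_5$, reverses the order of factors and sends $\mu\to-\mu$. It is a symmetry because $Q$ is Hermitian. It leaves each $J_A$ fixed, so the averaged coefficients $f$ are real.

\item Add to $g_0^2S$ the counterterm
\begin{equation}
-g_0^{2l}\sum_x\sum_{q\ge1}f_{A_1\dots A_q}[U,\mu^2]\,J_{A_1}b_{A_2}\cdots b_{A_q}.
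\label{ct}
\end{equation}
\end{enumerate}
At $l$ loops, (\ref{ct}) enters only as a single insertion in tree graphs. There $b=J$, so it reduces to minus (\ref{poly}) and cancels $\delta\cL$. Lower loop orders are unaffected.

The counterterm is a real linear combination of the $J_A$. Hence $Q$ remains Hermitian and trivial in flavour, and its range does not grow with $l$. At every stage the determinant is a polynomial in $b$, so the Gaussian integral over $b$ converges. Induction on $l$ establishes Result 3.

\section{Conclusions and outlook}

The O($a^2$) isospin violation of twisted mass QCD, and the minimal pion mass that comes with it, can both be removed without a sign problem. A Gaussian field stored in the clover blocks lowers the splittings to O($a^4$) and allows $\bar\mu=0$. Wider stencils reach any order in perturbation theory. The mechanism relies on there being two light flavours, since only then is the flavour determinant a four-quark operator.

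These results have definite limits. I have performed no simulation, and I give no new values of $m_{\rm PS}$ or $f_{\rm PS}$. The statements on cutoff effects rest on (S), and Result 2 also on (M). Isospin-symmetric O($a^2$) effects remain, including that of the added 't~Hooft vertex. The cancellation does not cover partially quenched or mixed action observables, whose flavour group is larger. Result 1 also needs five tuned couplings besides $m_0$, although O($a$) improvement still needs only $m_0$.

Finally, I have not determined how small $a$ must be. The next steps are a one-loop calculation of the four numbers $r_i$, and a numerical test of whether the required couplings are small at the lattice spacings now in use.

\end{document}
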